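\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\du}{\delta\!u}
\newcommand{\dX}{\delta\!X}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{\large\bf A short proof of well-posedness for incompressible flows\\
with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danchin and Mucha proved that strong solutions of the inhomogeneous
Navier-Stokes equations are unique, in every dimension, when the density is only
bounded above and below, and that such solutions exist for a short time in
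dimensions two and three. We give a simpler proof. Uniqueness comes from a single
divergence-free test function, a time primitive of the difference of the
velocities carried by the flow. The argument needs no estimate for the pressure
or for the Stokes system, no solution of a divergence equation, and no derivative
of the acceleration. Existence follows from one Eulerian energy estimate.
\end{abstract}

\noindent{\it MSC:} 35Q30, 76D03, 76D05

\noindent{\it Key words:} Inhomogeneous Navier-Stokes equations, bounded density,
uniqueness, transported test function.

\section*{Introduction}

A mixture of immiscible incompressible fluids with a common viscosity $\nu>0$ is
described by a density $\rho$, a velocity $v$ and a pressure $Q$ satisfying
\begin{equation}\label{NS}
\begin{array}{lcl}
\rho_t+\dv(\rho v)=0&\mbox{in}&\Omega\times(0,T),\\
\rho\dot v-\nu\Delta v+\nabla Q=0,\quad \dv v=0&\mbox{in}&\Omega\times(0,T),\\
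v=0&\mbox{on}&\partial\Omega\times(0,T),\\
(\rho,v)|_{t=0}=(\rho_0,v_0)&\mbox{in}&\Omega,
\end{array}
\end{equation}
where $\dot v:=v_t+v\cdot\nabla v$ is the acceleration. Throughout, $\Omega$ is
either $\R^n$ or a bounded $C^2$ domain of $\R^n$, with $n\geq2$.

Global weak solutions have long been known to exist \cite{AKM,Lions}, but the
classical uniqueness theory \cite{LS} needs a regular density and so excludes
mixtures. Danchin and Mucha \cite{DM} removed this restriction: they obtained
uniqueness and local existence for densities with arbitrary jumps. Our purpose is
to prove their result by more elementary means.

Two methods are now available for uniqueness.
\begin{itemize}
\item The first rewrites \eqref{NS} in Lagrangian coordinates. The density is then
constant in time, but the velocity is no longer divergence-free. In \cite{DM} (see
also \cite{PZZ}) the difference of two solutions is controlled by maximal
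regularity for a Stokes system with nonzero divergence. This rests on a right
inverse of the divergence with simultaneous bounds in space and time. The later
versions \cite{DM2,D} use only an energy estimate, but must first solve a
divergence equation with variable coefficients to remove the pressure.
\item The second keeps the Eulerian coordinates and estimates the difference of
the densities in a negative Sobolev space \cite{DW,PT,CSV,HSWZ,Sk,Wang}. In
dimensions two and three it reaches much rougher initial velocities than those
considered here. However, the duality puts a derivative on $\dot v$, and the
uniqueness theorem of \cite{DM} assumes nothing about $\nabla\dot v$.
\end{itemize}

We avoid both difficulties by changing the test function. If $w$ is the difference
of the velocities, we test the equations with the solution of
\begin{equation}\label{idea}
\phi_t+v\cdot\nabla\phi-\phi\cdot\nabla v=-w,\qquad \phi|_{t=\tau}=0.
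\end{equation}
Along each trajectory this is a linear ordinary differential equation. It
preserves the condition $\dv\phi=0$, so the pressure drops out. The time
derivative can be moved onto $\phi$, so the acceleration is never differentiated.
Finally, the viscous term controls the $H^1$ norm of the time integral of $w$
along trajectories, which is enough to compare the two flows.

The ingredients are classical. For $v=0$, \eqref{idea} gives
$\phi=\int_t^\tau w\,ds$, the test function used by Ladyzhenskaya for hyperbolic
equations \cite[Chapter IV]{Lad}. Carrying divergence-free fields by
volume-preserving maps is standard for fluids in moving domains \cite{IW}.
Solutions with rough density are compared along trajectories by Hoff \cite{Hoff}
and in \cite{DM}, and bounds like our Lemma \ref{l:shift} are common in that
setting; see \cite[Section 2]{PV} for a recent instance. To our knowledge, the use
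of \eqref{idea} for System \eqref{NS} is new. We claim no novelty for the
existence proof, which is a streamlined form of the semi-Galerkin method
\cite{AKM} with the Eulerian estimate of $v_t$ found in \cite{CK}. The
perturbative global results of \cite{DM}, for nearly constant densities, are not
revisited.

Section \ref{s:main} contains the statements. The test function is constructed in
Section \ref{s:test}. Uniqueness is proved in Section \ref{s:uniq} and existence
in Section \ref{s:exist}. The Appendix, which the proofs do not use, explains why
a finite energy framework is needed in the whole plane.

\section{Main results}\label{s:main}

We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$, $H^k$ for $W^k_2(\Omega)$,
and $(Df)_{ij}=\partial_jf^i$. The closure of $C_c^\infty(\Omega)$ in $H^1$ is
$H^1_0$, and $V$ is the space of divergence-free fields in $H^1_0$. Recall that
smooth, compactly supported, divergence-free fields are dense in $V$. We set
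$$
W^{2,1}_{q,p}(\Omega\times(0,T)):=W^1_p(0,T;L_q(\Omega))\cap L_p(0,T;W^2_q(\Omega)).
$$
The mass equation and its initial condition are understood in the weak sense.

\begin{theo}\label{th:uniq}
Let $n\geq2$ and $2<q<\infty$ with $q\geq n$. For $k=1,2$, let $(\rho^k,v^k,Q^k)$
solve \eqref{NS} with data $(\rho_0,v_0)$, with $\rho^k$ between two positive
constants, and with
\begin{equation}\label{class}
v^k\in W^{2,1}_{q,2}(\Omega\times(0,T)),\quad
\nabla Q^k\in L_2(0,T;L_q),\quad \nabla v^k\in L_2(0,T;L_\infty).
\end{equation}
When $\Omega=\R^n$, let the difference of the velocities have finite energy:
\begin{equation}\label{finite}
v^1-v^2\in L_2(0,T;H^1).
\end{equation}
Then $(\rho^1,v^1,\nabla Q^1)=(\rho^2,v^2,\nabla Q^2)$.
\end{theo}

Theorem 1 of \cite{DM} corresponds to $q=n$ if $n\geq3$, and to any $q>2$ if
$n=2$. For $q>n$ the last condition in \eqref{class} follows from the first, and
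in a bounded domain so does \eqref{finite}.

\begin{rem}\label{r:finite}
Condition \eqref{finite} is not listed separately in \cite{DM}. It is contained in
the norm of $W^{2,1}_{q,p}$ as printed in \cite[(1.2)]{DM}, which has $W^2_p$ in
place of $W^2_q$, and it is used there when an $L_2$ estimate is applied to the
difference of the solutions. Theorem \ref{th:uniq} covers the class so
defined.\footnote{To recover \eqref{class}, apply $L_q$ elliptic regularity at
almost every time to $\nu\Delta v=\rho\dot v+\nabla Q$. As
$v\in C([0,T];L_q)$, we have $\|v\cdot\nabla v\|_q\leq C\|\nabla v\|_\infty$,
which settles the case $n\geq3$. For $n=2$, $v(t)\in H^2$ gives
$v\cdot\nabla v\in L_q$, so $v(t)\in W^2_q$, and the convective term is absorbed
by means of $\|\nabla v\|_\infty\leq\eta\|v\|_{W^2_q}+C_\eta\|v\|_q$.}
If $W^2_p$ is read as a misprint for $W^2_q$, then \eqref{finite} has to be
stated: the Appendix shows that uniqueness in $\R^2$ is false without it. We do
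not know whether it can be omitted in $\R^n$ for $n\geq3$.
\end{rem}

The companion existence statement is Theorem 2 of \cite{DM}.

\begin{theo}\label{th:exist}
Let $n\in\{2,3\}$ and $n^*=2(n+2)/n$. Suppose that $v_0\in H^2\cap V$ and that
$m<\rho_0<M$ for some constants $m,M>0$. Then, for some $T>0$, System \eqref{NS}
has exactly one solution $(\rho,v,\nabla Q)$ such that $m<\rho(t,\cdot)<M$ for
all $t\in[0,T]$ and
$$
v\in W^{2,1}_{n^*,n^*}(\Omega\times(0,T)),\qquad
v_t\in L_\infty(0,T;L_2)\cap L_2(0,T;H^1).
$$
\end{theo}

In particular, $\rho_0$ may take any two positive values on a measurable set and
on its complement. The solution then carries this set along the flow of $v$.

\section{The flows and the test function}\label{s:test}

Consider two solutions as in Theorem \ref{th:uniq}. Define $r$ by $1/r+1/q=1/2$.
The assumptions on $q$ give the Sobolev embedding $H^1_0\subset L_r$. Put
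$$
g(t):=\sum_{k=1,2}\bigl(\|Dv^k(t)\|_\infty+\|D^2v^k(t)\|_q+\|\dot v^k(t)\|_q\bigr),
\qquad \ep:=\|g\|_{L_2(0,T)}.
$$
Since $v^k\in C([0,T];L_q)$, \eqref{class} implies $\ep<\infty$. By cutting
$[0,T]$ into finitely many intervals and treating them in turn, we may assume that
\begin{equation}\label{small}
T\leq1\quad\mbox{and}\quad \ep\leq\ep_0,
\qquad\mbox{so that also}\quad\int_0^Tg\,dt\leq\ep.
\end{equation}
In this section and the next, the small number $\ep_0$ and the constants $C$
depend only on $n$, $q$, $\nu$ and the bounds on $\rho_0$.

Extended by zero, $v^k$ is a divergence-free field in
$L_2(0,T;W^1_\infty(\R^n))$. Let $X^k$ be its flow:
$$
X^k(t,y)=y+\int_0^tu^k(s,y)\,ds,\qquad u^k:=v^k\circ X^k.
$$
Compositions and inverses always refer to the space variable. By the
Cauchy-Lipschitz theory, $X^k(t,\cdot)$ is a measure-preserving bi-Lipschitz map
of $\R^n$ onto itself, equal to the identity outside $\Omega$. The method of
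characteristics and the chain rule give
\begin{gather}
\rho^k\circ X^k=\rho_0,\qquad u^k_t=\dot v^k\circ X^k,\label{char}\\
\partial_tDX^k=(Dv^k\circ X^k)\,DX^k,\qquad
|DX^k-\Id|\leq e^\ep-1\leq1/2,\label{DX}
\end{gather}
the last bound being in the operator norm. Thus composition with $X^k$ or with its
inverse preserves Lebesgue norms and is bounded on $H^1_0$, uniformly in time.

\begin{lem}\label{l:shift}
For $h\in L_q$ and $\phi\in H^1_0$ we have, at every time,
$$
\int_\Omega|h|\,|\phi\circ X^1-\phi\circ X^2|\,dy
\leq C\|h\|_q\,\|X^1-X^2\|_r\,\|D\phi\|_2.
$$
\end{lem}

\begin{proof}
By density and Fatou's lemma we may take $\phi\in C_c^\infty(\Omega)$. With
$X_\theta:=\theta X^1+(1-\theta)X^2$,
$$
|\phi\circ X^1-\phi\circ X^2|\leq|X^1-X^2|\int_0^1|D\phi|\circ X_\theta\,d\theta.
$$
Since $|DX_\theta-\Id|\leq1/2$ on $\R^n$, the map $X_\theta$ is injective, with
Jacobian at least $2^{-n}$. Hence $\|D\phi\circ X_\theta\|_2\leq2^{n/2}\|D\phi\|_2$,
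and H\"older's inequality gives the result.
\end{proof}

We now solve \eqref{idea} along the first flow. Write $v:=v^1$, $X:=X^1$ and
$B:=Dv\circ X$.

\begin{lem}\label{l:test}
Let $f\in L_2(0,T;V)$ and $0<\tau\leq T$, and set
$$
Z(t):=\int_0^tf\circ X\,ds,\qquad N:=\sup_{0\leq t\leq T}\|Z(t)\|_{H^1}.
$$
The equation
\begin{equation}\label{ode}
\Phi_t=B\Phi-f\circ X,\qquad\Phi(\tau)=0
\end{equation}
has a unique solution $\Phi\in W^1_2(0,\tau;H^1_0)$, which depends continuously on
$f$. The field $\phi:=\Phi\circ X^{-1}$ takes its values in $V$, and
\begin{gather}
\sup_{0\leq t\leq\tau}\|\Phi(t)\|_{H^1}\leq4N,\label{bound}\\
\int_0^\tau\!\!\int_\Omega Df:D\phi\,dx\,dt\geq\frac12\|DZ(\tau)\|_2^2-C\ep N^2.
\label{coercive}
\end{gather}
\end{lem}

\begin{proof}
We have $\|B\|_\infty+\|DB\|_q\leq Cg$ and $H^1_0\subset L_r$, so multiplication
by $B(t)$ has norm at most $Cg(t)$ on $H^1_0$. The integral form of \eqref{ode} is
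$$
\Phi(t)=Z(\tau)-Z(t)-\int_t^\tau B\Phi\,ds.
$$
By \eqref{small}, the integral operator has norm at most $C\ep\leq1/2$ on
$C([0,\tau];H^1_0)$. This gives the first assertion, the bound \eqref{bound}, and
\begin{equation}\label{close}
\|\Phi(0)-Z(\tau)\|_{H^1}\leq C\ep N.
\end{equation}

Next let $A:=(DX)^{-1}$ and $G:=D\phi\circ X=D\Phi\,A$. We have $A_t=-AB$ by
\eqref{DX}, and $\Phi_t=(Dv\,\phi-f)\circ X$ by \eqref{ode}. Therefore
$G\in W^1_2(0,\tau;L_2)$ and
\begin{equation}\label{G}
G_t=D\Phi_t\,A-GB=(K-Df)\circ X,\qquad
K:=Dv\,D\phi-D\phi\,Dv+(\phi\cdot\nabla)Dv.
\end{equation}
Both $K$ and $Df$ have zero trace, and $G(\tau)=0$. So $G$ has zero trace, which
means that $\dv\phi=0$. Taking the scalar product of \eqref{G} with $G$, and using
$G(0)=D\Phi(0)$, we find
$$
\int_0^\tau\!\!\int_\Omega Df:D\phi\,dx\,dt
=\frac12\|D\Phi(0)\|_2^2+\int_0^\tau\!\!\int_\Omega K:D\phi\,dx\,dt.
$$
By \eqref{bound}, $\|D\phi\|_2+\|\phi\|_r\leq CN$, hence $\|K\|_2\leq CgN$.
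Together with \eqref{small} and \eqref{close}, this proves \eqref{coercive}.
\end{proof}

\section{Proof of Theorem \ref{th:uniq} -- the uniqueness part}\label{s:uniq}

The difference $w:=v^1-v^2$ belongs to $L_2(0,T;V)$. Fix $\tau\in(0,T]$, and let
$Z$, $N$, $\Phi$ and $\phi$ be given by Lemma \ref{l:test} with $f=w$. We shall
show that $N=0$.

\medskip\noindent{\it Step 1: the distance between the flows.}
Set $\du:=u^1-u^2$ and $\dX:=X^1-X^2$. Then
$$
\du=Z_t+R,\qquad R:=v^2\circ X^1-v^2\circ X^2,\qquad |R|\leq g\,|\dX|.
$$
Thus $\dX=Z+\int_0^tR\,ds$, and Gronwall's lemma gives, for almost every $y$,
$$
|\dX(t,y)|\leq|Z(t,y)|+e^\ep\int_0^tg(s)|Z(s,y)|\,ds.
$$
Consequently
\begin{equation}\label{flows}
\|\dX(t)\|_2+\|\dX(t)\|_r\leq CN,\qquad\|R(t)\|_2\leq Cg(t)N.
\end{equation}

\medskip\noindent{\it Step 2: testing the equations.}
Suppose first that $\Omega$ is bounded. Multiply the $k$-th momentum equation by
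$\phi(t)\in V$, integrate, and put $x=X^k(t,y)$ in the inertial term only. By
\eqref{char},
$$
\int_\Omega\rho_0\,u^k_t\cdot(\phi\circ X^k)\,dy+\nu\int_\Omega Dv^k:D\phi\,dx=0.
$$
Subtract these two identities and integrate by parts in time. Since
$\phi\circ X^1=\Phi$, $\du(0)=0$ and $\Phi(\tau)=0$, we obtain
\begin{equation}\label{key}
-\int_0^\tau\!\!\int_\Omega\rho_0\,\du\cdot\Phi_t
+\nu\int_0^\tau\!\!\int_\Omega Dw:D\phi
=\int_0^\tau\!\!\int_\Omega\rho_0\,u^2_t\cdot(\phi\circ X^2-\phi\circ X^1).
\end{equation}

If $\Omega=\R^n$, approximate $w$ in $L_2(0,T;V)$ by fields $f_j$ with bounded
support. As $X(t,y)-y$ is bounded and \eqref{ode} acts pointwise in $y$, the
corresponding $\Phi_j$ and $\phi_j$ have bounded support. So the computation above
proves \eqref{key} for these test functions. By \eqref{flows} and Lemma
\ref{l:shift}, each term of \eqref{key} is continuous with respect to
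$\Phi\in W^1_2(0,\tau;H^1)$, and we may let $j\to\infty$.

\medskip\noindent{\it Step 3: conclusion.}
For the first term of \eqref{key}, Young's inequality gives
$$
-\du\cdot\Phi_t=(Z_t+R)\cdot(Z_t-B\Phi)
\geq\tfrac12\bigl(|Z_t|^2-|R|^2-|B\Phi|^2\bigr),
$$
and $\|R\|_2+\|B\Phi\|_2\leq CgN$ by \eqref{flows} and \eqref{bound}. The second
term is bounded below by \eqref{coercive}. By Lemma \ref{l:shift}, the right-hand
side is at most
$$
C\int_0^\tau\|\dot v^2\|_q\,\|\dX\|_r\,\|D\phi\|_2\,dt\leq C\ep N^2.
$$
Altogether,
\begin{equation}\label{final}
\int_0^\tau\!\!\int_\Omega\rho_0|Z_t|^2\,dy\,dt+\nu\|DZ(\tau)\|_2^2\leq C\ep N^2.
\end{equation}
Now $\rho_0$ is bounded below and $\|Z(\tau)\|_2^2\leq\int_0^\tau\|Z_t\|_2^2\,dt$.
Taking the supremum over $\tau$ gives $N^2\leq C\ep N^2$, so $N=0$ if $\ep_0$ is
small. Hence $w\circ X=Z_t=0$, that is, $v^1=v^2$. The densities then agree by
\eqref{char}, and the pressure gradients by the momentum equation. \qed

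\begin{rem}
The lower bound on $\rho_0$ served only to control $\|Z(\tau)\|_2$ from
\eqref{final}. In a bounded domain Poincar\'e's inequality does this, so there
Theorem \ref{th:uniq} holds for all bounded nonnegative densities.
\end{rem}

\section{Proof of Theorem \ref{th:exist} -- the existence part}\label{s:exist}

Here $n\in\{2,3\}$. We use the regularity theorem for the stationary Stokes
system; see \cite[Theorem IV.6.1]{Galdi} for bounded domains, while in $\R^n$ it
is the Calder\'on-Zygmund inequality. Let $2\leq p\leq6$, $u\in V$ and
$f\in L_2\cap L_p$, and suppose that $\int Du:D\phi=\int f\cdot\phi$ for all
$\phi\in V$. Then $u\in W^2_p$, $-\Delta u+\nabla P=f$ for some $P$, and
\begin{equation}\label{stokes}
\|u\|_{W^2_p}+\|\nabla P\|_p\leq C\bigl(\|f\|_p+\|u\|_p\bigr).
\end{equation}

\subsection{Approximate solutions and a priori estimates}\label{ss:apriori}

Let $S$ be the Stokes operator, that is, the self-adjoint operator associated with
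the form $\int Du:D\phi$ on $V$ in the $L_2$ closure of $V$. Its domain is
$H^2\cap V$. Let $V_j$ be its spectral subspace for the interval $[0,j]$, with the
$L_2$ norm, and let $\PP_j$ be the orthogonal projector of $L_2$ onto $V_j$. Since
$SV_j\subset V_j\subset L_6$, \eqref{stokes} shows that $V_j$ embeds in
$H^2\cap W^2_6$, hence in $W^1_\infty$.

Extend $\rho_0$ by $m$ and mollify it. This gives Lipschitz functions $\rho_0^j$
with values in $[m,M]$ that converge to $\rho_0$ almost everywhere. We look for
$v=v^j$ with values in $V_j$ such that
\begin{equation}\label{approx}
\PP_j(\rho\dot v)+\nu Sv=0,\qquad v(0)=\PP_jv_0,\qquad\rho=\rho_0^j\circ X^{-1},
\end{equation}
where $X$ is the flow of $v$. As $m\leq\rho\leq M$, the operator
$u\mapsto\PP_j(\rho u)$ on $V_j$ has an inverse of norm at most $1/m$. So
\eqref{approx} expresses $v_t$ as a function of $(\rho,v)\in L_\infty\times V_j$
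which is Lipschitz for bounded $v$ and $m\leq\rho\leq M$. The densities associated
with two velocities $v$ and $\tilde v$ satisfy
\begin{equation}\label{rho}
\|(\rho-\tilde\rho)(t)\|_p\leq\|\nabla\rho_0^j\|_\infty\,
e^{\int_0^t\|D\tilde v\|_\infty ds}\int_0^t\|v-\tilde v\|_p\,ds,
\qquad2\leq p\leq\infty,
\end{equation}
because $(\partial_t+v\cdot\nabla)(\rho-\tilde\rho)=(\tilde v-v)\cdot\nabla\tilde\rho$.
Picard iteration therefore gives a solution of \eqref{approx}, which continues as
long as $\|v\|_2$ stays bounded. On compact time intervals $\rho$ is Lipschitz in
$(t,x)$, so $v_t$ is Lipschitz in time with values in $V_j$. This justifies the
computations below, in which $C$ does not depend on $j$.

Set
$$
Y:=1+\|v\|_{H^1}^2+\int_\Omega\rho|v_t|^2\,dx.
$$
Since $\PP_j$ commutes with $S$, we have $\|v(0)\|_{H^2}\leq C\|v_0\|_{H^2}$.
Testing \eqref{approx} with $v_t$ at $t=0$ then gives $Y(0)\leq C$. Next,
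$\|v\cdot\nabla v\|_2\leq\|v\|_6\|Dv\|_3\leq C\|v\|_{H^1}^{3/2}\|v\|_{H^2}^{1/2}$.
So \eqref{approx} and \eqref{stokes} yield
\begin{equation}\label{H2}
\|v\|_{H^2}\leq C\bigl(Y^{1/2}+Y^{3/4}\|v\|_{H^2}^{1/2}\bigr),
\qquad\mbox{whence}\quad\|v\|_{H^2}\leq CY^{3/2}.
\end{equation}

Differentiate \eqref{approx} in time and test with $v_t$. Using
$\int\rho_t\psi=\int\rho v\cdot\nabla\psi$ for $\psi=|v_t|^2$ and for
$\psi=\dot v\cdot v_t$, we get
$$
\frac12\frac d{dt}\int_\Omega\rho|v_t|^2+\nu\|Dv_t\|_2^2
=-\int_\Omega\rho\,(v_t\cdot\nabla v)\cdot v_t
-\int_\Omega\rho\,v\cdot\nabla(\dot v\cdot v_t).
$$
By Sobolev embedding, $\|v\|_\infty+\|Dv\|_3\leq C\|v\|_{H^2}$ and
$\|v\cdot\nabla v\|_{H^1}\leq C\|v\|_{H^2}^2$. The right-hand side is thus at most
\begin{multline*}
C\|Dv\|_3\|v_t\|_2\|v_t\|_6
+C\|v\|_\infty\bigl(\|D\dot v\|_2\|v_t\|_2+\|\dot v\|_2\|Dv_t\|_2\bigr)\\
\leq C\|v\|_{H^2}\bigl(\|v_t\|_2+\|v\|_{H^2}^2\bigr)\|v_t\|_{H^1}
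\leq CY^{9/2}\|v_t\|_{H^1}.
\end{multline*}
Also $\frac d{dt}\|v\|_{H^1}^2\leq2Y^{1/2}\|v_t\|_{H^1}$. By Young's inequality,
\begin{equation}\label{Y}
Y'+\nu\|Dv_t\|_2^2\leq CY^9.
\end{equation}
Hence all the approximate solutions exist up to a time $T>0$ independent of $j$,
and
\begin{equation}\label{unif}
\sup_{0\leq t\leq T}\bigl(\|v^j\|_{H^2}+\|v^j_t\|_2\bigr)
+\|v^j_t\|_{L_2(0,T;H^1)}\leq C.
\end{equation}

\subsection{The passage to the limit}\label{ss:limit}

By \eqref{unif} and the theorems of Rellich and Ascoli, along a subsequence
$\rho^j\rightharpoonup\rho$ weakly-$*$ in $L_\infty$, and $v^j\to v$ in
$C([0,T];L_2(\Omega'))$ for every bounded open $\Omega'\subset\Omega$. The limit
$v$ has values in $V$, satisfies \eqref{unif}, and $v(0)=v_0$. The products
$\rho^jv^j$ and $\rho^jv^j\otimes v^j$ converge weakly to $\rho v$ and
$\rho v\otimes v$. So $\rho$ solves the mass equation with datum $\rho_0$, and in
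the sense of distributions
$$
\rho^j\dot v^j=(\rho^jv^j)_t+\dv(\rho^jv^j\otimes v^j)\ \longrightarrow\
(\rho v)_t+\dv(\rho v\otimes v)=\rho\dot v.
$$
The last equality follows from the mass equation, because
$v\in W^1_2(\Omega\times(0,T))$. By \eqref{unif} the convergence is also weak in
$L_2(\Omega\times(0,T))$. Since $\bigcup_jV_j$ is dense in $V$, \eqref{approx}
gives, for almost every $t$,
$$
\nu\int_\Omega Dv:D\phi\,dx=-\int_\Omega\rho\dot v\cdot\phi\,dx
\qquad\mbox{for all }\phi\in V.
$$

The fields $v$, $v_t$ and $\dot v$ belong to
$L_\infty(0,T;L_2)\cap L_2(0,T;H^1)$. This space embeds in
$L_{n^*}(\Omega\times(0,T))$, by the Gagliardo-Nirenberg inequality
$\|f\|_{n^*}^{n^*}\leq C\|f\|_2^{4/n}\|f\|_{H^1}^2$. So \eqref{stokes} with
$p=n^*$ gives $v\in W^{2,1}_{n^*,n^*}(\Omega\times(0,T))$ and provides the
pressure. As $n^*>n$, we have $\nabla v\in L_2(0,T;L_\infty)$. Hence
$\rho=\rho_0\circ X^{-1}$, with $X$ the flow of $v$, and $m<\rho(t,\cdot)<M$ for
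all $t$.

Finally, any solution in the class of Theorem \ref{th:exist} satisfies
\eqref{class} with $q=n^*$, the bound on $\nabla Q$ coming from the momentum
equation. It also satisfies $v=v_0+\int_0^tv_t\,ds\in L_2(0,T;H^1)$. Theorem
\ref{th:uniq} therefore gives uniqueness. \qed

\section{Appendix}

We prove the claim made in Remark \ref{r:finite}. The example imitates Serrin's
potential flows \cite{Serrin}. The harmonic potential is replaced by a slowly
growing solution of an elliptic equation, of the kind found in \cite{Meyers,PS}.

\begin{prop}
Let $\Omega=\R^2$. There are a smooth $\rho_0$ with $1\leq\rho_0\leq33$ and a time
$T>0$ such that \eqref{NS} with data $(\rho_0,0)$ has, besides the state of rest,
a solution with
$$
1\leq\rho\leq33,\qquad v\in W^{2,1}_{4,4}(\R^2\times(0,T)),\qquad
\nabla Q\in L_4(\R^2\times(0,T)),
$$
and $v(t)\notin L_2$ for $0<t\leq T$.
\end{prop}

\begin{proof}
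Let $\theta$ be the polar angle and $a:=1+32\cos^4\theta$. Let $\alpha^2$, with
$\alpha>0$, be the first positive eigenvalue of $-(a\gamma')'=\alpha^2a\gamma$ on
the circle, and let $\gamma$ be an eigenfunction. Since
$\int a\cos\theta\,d\theta=0$, Rayleigh's principle gives
$$
\alpha^2\leq\frac{\int a\sin^2\theta\,d\theta}{\int a\cos^2\theta\,d\theta}
=\frac5{21}<\frac14.
$$
The eigenvalue equation says that
$a\nabla^\perp(|x|^\alpha\gamma)=-\alpha^{-1}\nabla(|x|^\alpha a\gamma')$, where
$\nabla^\perp=(-\partial_2,\partial_1)$. Choose a smooth $\chi$ with values in
$[0,1]$, equal to $0$ near the origin and to $1$ for $|x|\geq1$, and set
$$
\rho_0:=1+\chi(a-1),\qquad b:=\nabla^\perp(\chi|x|^\alpha\gamma),\qquad
\Pi:=-\alpha^{-1}\chi|x|^\alpha a\gamma'.
$$
Then $\rho_0$ is Lipschitz, $\dv b=0$ and $\rho_0b-\nabla\Pi\in C_c^\infty$. For
$|x|\geq1$ the field $b$ is nontrivial and homogeneous of degree
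$\alpha-1\in(-1,-\frac12)$. Hence $b\in W^2_4$ and $Db\in H^1$, but
$b\notin L_2$.

We apply the scheme of Section \ref{s:exist} to $v=tb+z$ for $t\leq1$, with
$z(t)\in V_j$, $z(0)=0$ and $\rho=\rho_0\circ X^{-1}$. The equation is now
$\PP_jF+\nu Sz=0$, where
\begin{align*}
F&:=\rho\dot v-\nabla\Pi-\nu t\Delta b\\
&\phantom{:}=\rho(z_t+v\cdot\nabla v)+(\rho-\rho_0)b+(\rho_0b-\nabla\Pi)-\nu t\Delta b.
\end{align*}
By \eqref{rho} with $\tilde v=0$, $\|\rho-\rho_0\|_4\leq C\int_0^t\|v\|_4\,ds$, so
$F\in L_2$. Picard iteration applies as before, using \eqref{rho} with $p=4$ and
$p=\infty$. Put
$$
Y:=1+\|z\|_{H^1}^2+\int\rho|z_t|^2\,dx+\Bigl(\int_0^t\|v\|_4\,ds\Bigr)^2,
\qquad\Lambda:=1+\|z\|_{H^2}.
$$
At $t=0$ we have $\|z_t\|_2\leq\|\rho_0b-\nabla\Pi\|_2$, so $Y(0)\leq C$. Since
$\|F\|_2\leq C(Y^{1/2}+\|z\cdot\nabla z\|_2)$, the proof of \eqref{H2} gives
$\Lambda\leq CY^{3/2}$. Differentiating in time and testing with $z_t$, we get
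$$
\frac12\frac d{dt}\int\rho|z_t|^2+\nu\|Dz_t\|_2^2
=\int(\nu\Delta b-\rho v\cdot\nabla b-\rho v_t\cdot\nabla v)\cdot z_t
-\int\rho v\cdot\nabla(\dot v\cdot z_t).
$$
Here $v_t=b+z_t$, $\|v\|_4+\|v\|_\infty+\|Dv\|_{H^1}\leq C\Lambda$ and
$\|v\cdot\nabla v\|_{H^1}\leq C\Lambda^2$. The only term affected by the slow
decay of $b$ is $\int|v||b||Dz_t|\leq\|v\|_4\|b\|_4\|Dz_t\|_2$. So the right-hand
side is at most $C\Lambda(\|z_t\|_2+\Lambda^2)\|z_t\|_{H^1}$. The last term of $Y$
has derivative at most $CY$. Thus \eqref{Y} and \eqref{unif} hold with $z$ in
place of $v$.

As in Section \ref{ss:limit}, a subsequence of the fields $F$ converges in
distributions, and weakly in $L_2$, to the same expression formed with the limit
$(\rho,v)$. This limit lies in $L_4(\R^2\times(0,T))$. By \eqref{stokes},
$z\in W^{2,1}_{4,4}$ and $F-\nu\Delta z+\nabla P=0$ with
$\nabla P\in L_4(\R^2\times(0,T))$. Hence $(\rho,\,tb+z,\,P-\Pi)$ solves
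\eqref{NS} with the stated regularity. Finally $v(t)\notin L_2$ for $t>0$, because
$z(t)\in L_2$ and $b\notin L_2$.
\end{proof}

\end{document}
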